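\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\half}{\tfrac12}
\newcommand{\ngl}{\mathrm{negl}}

\title[Limit theorems for self-repelling random walks]{Local and functional limit theorems for the self-repelling random walk with directed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local limit theorem on the whole line for the self-repelling random walk with directed edges, and find the exact rate, a constant times $k^{-1/4}$, of its convergence to the uniform law. We also determine its scaling limits around time $k$ on all diverging time scales. On the scale $k^{3/4}$ the limit is a stationary true self-repelling motion confined to an interval. On shorter scales it is the true self-repelling motion on the line, and on longer scales the past and the future are asymptotically independent.
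\end{abstract}

\maketitle

\section{Introduction}

In \cite{tv}, T\'oth and Vet\H{o} introduced a walk on $\Z$ which is repelled by the local times of its directed edges. Let $w:\Z\to(0,\infty)$ satisfy
\begin{equation}\label{hyp}
\limsup_{d\to\infty} w(-d)/w(d)<1 .
\end{equation}
This holds whenever $w$ is non-decreasing and non-constant, which is the usual assumption. Write $l^\pm(k,x)$ for the number of steps from $x$ to $x\pm1$ made before time $k$. The self-repelling random walk (SRRW) starts from $X(0)=0$ and, given its past, moves from $X(k)=x$ to $x\pm1$ with probability
$$
\frac{w(\mp d)}{w(d)+w(-d)},\qquad d=l^+(k,x)-l^-(k,x).
$$
Its inverse local times are $T^\pm_{x,\ell}=\min\{k: l^\pm(k,x)=\ell\}$.

Mountford, Pimentel and Valle \cite{mpv} proved that $X(k)/\sqrt k$ converges in law to a uniform variable $U$ on $(-1,1)$, as conjectured in \cite{tv}. Their proof gives a local lower bound away from $\pm\sqrt k$, and no rate. Mar\^ech\'e \cite{m1} found the fluctuations of the local times at the times $T^\pm_{x,\ell}$. Mar\^ech\'e and Mountford \cite{mm} showed that the diffusively rescaled trajectory has no limit point in the Skorohod topology. They also showed that after an inverse local time of order $N^2$, on space scales $m\le N^{1-\varepsilon}$ and time scales $m^{3/2}$, the trajectory converges to a continuous process. They did not identify this process, and left open its relation to the true self-repelling motion of T\'oth and Werner \cite{tw}.

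Our first result is the sharp form of the theorem of \cite{mpv}. Let $\rho$ be the symmetric law on the odd integers with $\rho(2d+1)$ proportional to $\prod_{j=1}^d w(-j)/w(j)$ for $d\ge0$. Denote its variance by $4\sigma^2$, so that $\sigma$ is as in \cite{mpv}, and put $\tau^2=8\sigma^2/3$. Let $\Phi$ be the standard normal distribution function and $U_k$ the uniform law on $\{x\equiv k \bmod 2:|x|\le\sqrt k\}$.

\begin{theorem}\label{thm1}
Uniformly over all $x\equiv k \bmod 2$,
\begin{equation}\label{llt}
P(X(k)=x)=\frac1{\sqrt k}\,\Phi\Big(\frac{\sqrt k-|x|}{\tau k^{1/4}}\Big)+O(k^{-3/4}\log^6k),
\end{equation}
and the error is $O(k^{-1}\log^8k)$ when $|x|\le\sqrt k-k^{1/4}\log^2k$. Moreover,
\begin{align*}
d_{TV}(X(k),U_k)&=\frac{2\sigma}{\sqrt{3\pi}}\,k^{-1/4}+O(k^{-1/2}\log^8k),\\
\sup_t\big|P(X(k)\le t\sqrt k)-P(U\le t)\big|&=\frac{\sigma}{\sqrt{3\pi}}\,k^{-1/4}+O(k^{-1/2}\log^8k).
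\end{align*}
\end{theorem}

To describe the trajectory we use the Brownian web (\cite[Section 2]{tw}; see also \cite[Section 2]{d}). This is a jointly measurable family of random continuous functions $B_z:\R\to\R$, indexed by $z=(x,h)\in\R^2$, with $B_z(x)=h$. For finitely many fixed $z$, the parts to the right of the starting points are coalescing standard Brownian motions. The parts to the left are coalescing Brownian motions run backwards, and for fixed $z$ and $y<x$, almost surely
\begin{equation}\label{dual}
B_z(y)=\sup\{h'\in\mathbb Q: B_{(y,h')}(x)<h\}.
\end{equation}
Define two clocks,
$$
\cT(z)=\int_{-1}^1B_z(y)\,dy,\qquad \cT_\infty(z)=\int_\R\big(B_z(y)-B_{(0,0)}(y)\big)\,dy,
$$
on $S=(-1,1)\times\R$ and on $S=\R^2$ respectively. A continuous function $\cX:\R\to\R$ \emph{inverts} $\cT$ if
\begin{equation}\label{invert}
\int_\R\phi(t,\cX(t))\,dt=\int_S\phi(\cT(x,h),x)\,dx\,dh\qquad\text{for all }\phi\in C_c(\R^2),
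\end{equation}
and likewise for $\cT_\infty$. There is at most one such function. It is at $x$ at time $\cT(x,h)$ for almost every $(x,h)$, and these times are dense. Hence the inverse $\cY$ of $\cT_\infty$ is the two-sided version of the true self-repelling motion with stationary increments (\cite[Section 10]{tw}, \cite[Section 2.2]{d}, \cite{m2}). The inverse $\cX$ of $\cT$ is its analogue on an interval.

Extend $X$ to real times by linear interpolation, with $X(t)=0$ for $t<0$. Processes converge in law for the locally uniform topology.

\begin{theorem}\label{thm2}
The inverses $\cX$ and $\cY$ exist almost surely.

\noindent{\rm(a)} The process $\cX$ is stationary with uniform marginals on $(-1,1)$, and
$$
\Big(\frac{X(k+2\sigma k^{3/4}t)}{\sqrt k}\Big)_{t\in\R}\Longrightarrow\cX .
$$
{\rm(b)} If $m\to\infty$ and $m=o(\sqrt k)$, then, with $U$ independent of $\cY$,
$$
\bigg(\frac{X(k)}{\sqrt k},\Big(\frac{X(k+2\sigma m^{3/2}t)-X(k)}{m}\Big)_{t\in\R}\bigg)\Longrightarrow(U,\cY).
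$$
{\rm(c)} Fix $x\in\R$ and $\theta>0$. If $k$ is replaced by $T^\pm_{\lfloor Nx\rfloor,\lfloor N\theta\rfloor}$, the second coordinate in {\rm(b)} converges to $\cY$ whenever $m\to\infty$ and $m=o(N)$.
\end{theorem}

Part (c) identifies the limit in \cite{mm} and extends it to the full range of $m$. For longer time scales, let $\beta(k,k')$ be the total variation distance between the joint law of $(X(j))_{j\le k}$ and $(X(j))_{j\ge k'}$ and the product of their laws.

\begin{theorem}\label{thm3}
There are $C,c>0$ such that for all $k<k'$,
$$
\beta(k,k')\le C\exp\big(-c\,(k'-k)^2/k'^{\,3/2}\big).
$$
If $k\to\infty$ and $k<k'\le k+tk^{3/4}$, then $\liminf\beta(k,k')\ge\frac12\Phi(-t/\tau)$. Thus, as $k\to\infty$, $\beta(k,k')\to0$ if and only if $(k'-k)/k^{3/4}\to\infty$.
\end{theorem}

These theorems determine all joint limit laws of the $X(k_i)/\sqrt{k_i}$. Along a subsequence, the times $k_i$ split into clusters of width $O(k_i^{3/4})$ separated by much larger gaps, and the clusters follow independent copies of $\cX$. In particular we have the following.

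\begin{corollary}
For $0<t_1<\dots<t_d$, the variables $X(Nt_i)/\sqrt N$ converge jointly to independent uniform variables on the intervals $(-\sqrt{t_i},\sqrt{t_i})$.
\end{corollary}

\noindent{\it Remark:} We use the Ray--Knight method of T\'oth \cite{t}, the coupling with stationary chains of \cite{tv}, and, as in \cite{mpv}, a local estimate for inverse local times. The passage from joint Ray--Knight theorems to a functional limit theorem follows the general plan of Newman and Ravishankar \cite{nr}, Kosygina and Peterson \cite{kp}, and Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{kmmp}. As pointed out in \cite{kmmp}, the general theorem there does not cover the SRRW, so we prove tightness and identify the limit directly. We have not tried to optimize the remainder terms in Theorem \ref{thm1}.

\section{Notation and preliminary results}

Constants $C,c>0$ depend only on $w$, unless indicated, and may change from line to line.

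Let $\xi$ be the chain on $\Z$ which steps from $d$ to $d+1$ with probability $p(d)=w(-d)/(w(d)+w(-d))$, and to $d-1$ otherwise. By \eqref{hyp}, $e^{\lambda|d|}$ is a Lyapunov function for small $\lambda>0$. So $\xi$ has a symmetric reversible law $\mu$, and $Ee^{\lambda|\xi(j)|}$ is bounded in $j$ when $\xi$ starts from $0$ or from $\mu$. Two independent copies, started from points of equal parity with bounded exponential moments, meet after a time with an exponential tail. Also
\begin{equation}\label{rev}
\rho(2d+1)=2\mu(d)p(d)=2\mu(d+1)(1-p(d+1)).
\end{equation}

The \emph{environment} consists of independent copies $(\omega_y(h))_{h\ge|y|}$, $y\in\Z$, of $\xi$, with $\omega_y(|y|)=0$. Put
$$
h_k=|X(k)|+\#\{j<k:X(j)=X(k)\},\qquad Z_k=(X(k),h_k).
$$
When $Z_k=(x,h)$, let the next step be $\omega_x(h+1)-\omega_x(h)$. Then $\omega_x(h)=l^+(k,x)-l^-(k,x)$, so this constructs the SRRW.

We identify edges with their midpoints $e\in\Z+\frac12$, and set
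$$
V(e)=|e|-\half,\qquad H_k(e)=V(e)+\#\{\text{crossings of $e$ before time }k\}.
$$
The \emph{area} of a profile $H$ is $\sum_e(H(e)-V(e))$, so $H_k$ has area $k$. The flat profile $\Gamma_a=\max(a,V)$ has area in $[a^2,(a+1)^2]$ for $a\ge0$. We will see that $H_k$ is close to $\Gamma_{\sqrt k}$, with fluctuations of order $k^{1/4}$. Raising the profile by this amount takes of order $k^{3/4}$ steps.

Join the points $(h-\omega_y(h),h+\omega_y(h))$, $h\ge|y|$, by segments. We obtain the \emph{staircase} at $y$, an up-right path with steps $(2,0)$ and $(0,2)$, whose vertices have both coordinates of the parity of $y$. For $u>|y|$ with $u\not\equiv y \bmod 2$, let $f_y(u)$ be the ordinate of its point with abscissa $u$, and $g_y(u)$ the abscissa of its point with ordinate $u$. Put $f_y(|y|-1)=g_y(|y|-1)=|y|$. Note that for $u>|y|$,
\begin{equation}\label{step}
f_y(u)-u=2d+1\iff \omega_y(u+d)=d+1\ \text{ and }\ \omega_y(u+d+1)=d .
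\end{equation}
A \emph{right line} is a sequence $(\Lambda(e))_{e\ge e_0}$ with $\Lambda(y+\frac12)=f_y(\Lambda(y-\frac12))$. A \emph{left line} is a sequence $(\Lambda(e))_{e\le e_0}$ with $\Lambda(y-\frac12)=g_y(\Lambda(y+\frac12))$. Two lines of the same kind never cross, and stay together once they meet. The symmetry $\omega_y\mapsto-\omega_{-y}$ exchanges left and right.

\begin{lemma}\label{absorb}
There is $\lambda>0$ such that a right line started at an edge $e_0>0$ from height $V(e_0)+a$ satisfies
$$
P(\Lambda\not\equiv V\text{ on }[e_0+j,\infty))\le Ce^{\lambda a-cj},\qquad P(\max(\Lambda-V)\ge b)\le Ce^{\lambda(a-b)}.
$$
\end{lemma}

The proof is given in Appendix \ref{apA}. For $z=(x,h)$ with $h\ge|x|$, let $\Lambda_z$ be the profile formed by the left line started from height $h-\omega_x(h)$ at $x-\frac12$ and the right line started from height $h+\omega_x(h)$ at $x+\frac12$.

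\begin{lemma}\label{rk}
Almost surely, each such $z$ equals $Z_k$ for exactly one time $k=T(z)$, and $H_{T(z)}=\Lambda_z$. In particular, $T(z)$ is the area of $\Lambda_z$, and the profiles $\Lambda_z$ are totally ordered.
\end{lemma}

\begin{proof}
Follow the point $(H_k(y-\frac12),H_k(y+\frac12))$. Before the first visit to $y$ it equals $(y-1,y)$ if $y>0$, and $(|y|,|y|-1)$ if $y<0$. At that visit it equals $(|y|,|y|)$. Afterwards each departure from $y$, and each return, moves it one unit along the staircase. So it is at the vertex of index $h_k$ if $X(k)=y$, at the midpoint of a horizontal step if $X(k)<y$, and at the midpoint of a vertical step if $X(k)>y$. This gives $H_k=\Lambda_{Z_k}$. It also shows that if $y$ has been visited and $X(k)>y$, then
\begin{equation}\label{above}
u\ge H_k(y-\half)\ \Longrightarrow\ f_y(u)>H_k(y+\half).
\end{equation}

It remains to prove recurrence. If one site is visited infinitely often, so are all sites. Otherwise, say, $X(k)\to+\infty$. By \eqref{above}, a right line started above $\lim_kH_k(\frac12)$ then never meets $V$, contradicting Lemma \ref{absorb}.
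\end{proof}

The \emph{free environment} consists of two-sided copies $(\tilde\omega_y(h))_{h\in\Z}$ of $\xi$, where $\tilde\omega_y(h)$ has the law $\mu$ conditioned on the parity of $h+y$. We couple $\omega_y$ and $\tilde\omega_y$, independently for each $y$, so that they agree after a number of steps with an exponential tail. Define $\tilde f_y$, $\tilde g_y$, free lines and $\tL_z$ as before, now without any constraint on heights. By \eqref{rev} and \eqref{step}, \emph{every free line is a random walk with step law $\rho$.}

For an integer $L\ge2$, let $\mathcal G(n,L)$ be the following event.
\begin{itemize}
\item[(i)] $\omega_y(h)=\tilde\omega_y(h)$ for all $|y|\le5n$ and $h\ge|y|+L$.
\item[(ii)] Every right line started at an edge $0<e\le4n$, from height at most $V(e)+3L$, stays below $V+C_0L$ and equals $V$ after $C_0L$ steps. The symmetric statement holds for left lines.
\end{itemize}
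For a large constant $C_0$, Lemma \ref{absorb} gives $P(\mathcal G(n,L)^c)\le Cne^{-cL}$. Since $|\omega_y(|y|+L)|\le L$, property (i) implies
\begin{equation}\label{same}
f_y(u)=\tilde f_y(u),\quad g_y(u)=\tilde g_y(u)\qquad\text{for }|y|\le5n,\ u>|y|+2L .
\end{equation}

\begin{lemma}\label{compare}
Let $z=(x,h)$ with $|x|+L\le h\le3n$, and put
$$
M=\max_{|e|\le4n}|\tL_z(e)-h|,\qquad M'=M+(C_0+4)L .
$$
Suppose that $\mathcal G(n,L)$ holds, that $M'\le n/2$, and that $\tL_z>V+3L$ on the edges between $0$ and $x$. Then
$$
\Lambda_z=\tL_z>V+3L\ \text{ on }\{V\le h-M'\},\qquad \Gamma_{h-M'}\le\Lambda_z\le\Gamma_{h+2M'} .
$$
\end{lemma}

\begin{proof}
Going right from $x$, let $e^*$ be the first edge where $\tL_z\le V+3L$. Then $e^*>0$, and by (i) and \eqref{same} the two profiles agree up to and including $e^*$. Since $\Lambda_z\ge V$, we get $h-M-3L\le V(e^*)\le h+M$. Beyond $e^*$ apply (ii). The left side is treated in the same way.
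\end{proof}

\begin{lemma}\label{shape}
For $k\le4n^2$ and $\sqrt n\le D\le n$,
$$
P\big(\Gamma_{\sqrt k-D}\le H_k\le\Gamma_{\sqrt k+D}\big)\ge1-Ce^{-cD^2/n}.
$$
On this event, $h_k\ge\sqrt k-D$, and $|X(j)|\le h_j\le\sqrt k+D$ for all $j\le k$.
\end{lemma}

\begin{proof}
We may assume that $D$ is large. Take $L=\lfloor\varepsilon D\rfloor$ and $z_\pm=(0,\lfloor\sqrt k\pm D/2\rfloor)$. We use $z_-$ only if $\sqrt k>D$, since otherwise the lower bound is trivial. By the exponential maximal inequality for random walks, outside an event of probability $Ce^{-cD^2/n}$ the event $\mathcal G(n,L)$ holds and $M\le\varepsilon D$ for both points. For small $\varepsilon$ this gives $2M'\le D/4$. Comparing areas in Lemma \ref{compare}, we get $T(z_-)\le k\le T(z_+)$. So $\Lambda_{z_-}\le H_k\le\Lambda_{z_+}$, which proves the first claim.

For the second, $h_j$ is the mean of $H_j$ over the two edges adjacent to $X(j)$. If $k\ge1$, one of these has been crossed by time $k$, so $V\le\sqrt k+D$ on both.
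\end{proof}

\section{The local central limit theorem}\label{sec3}

Write $n=\sqrt k$ and
$$
L=\lceil\log^2n\rceil,\qquad D=\sqrt n\,L,\qquad J=\Z\cap[n-2D,n+2D].
$$
A quantity is \emph{negligible}, written $\ngl$, if it is $O(n^{-A})$ for every $A$, uniformly in the other parameters. An event is negligible if its probability is. By Lemma \ref{shape}, for $|j-k|\le2n$ the event $\{h_j\notin J\}$ is negligible, so
\begin{equation}\label{sum}
P(X(j)=x)=\sum_{h\in J,\ h\ge|x|}P(T(x,h)=j)+\ngl .
\end{equation}

Call $z=(x,h)$ \emph{regular} if $h\in J$ and $h\ge|x|+2L^2$. For $y\ne x$, let $\zeta_y$ be the increment of $\tL_z$ across $y$, in the direction away from $x$. These variables are independent with law $\rho$. Let $b_y$ be the number of edges in $(-n,n)$ separated from $x$ by $y$, and put
$$
A(z)=2n(h-n)+\sum_{y\ne x}b_y\zeta_y .
$$
Its variance is
\begin{equation}\label{var}
v_x=4\sigma^2\sum_yb_y^2=\tau^2n(n^2+3x^2)+O(n^2D).
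\end{equation}

\begin{lemma}\label{linear}
There is a constant $C_1\ge3$ such that, outside a negligible event, every regular $z$ satisfies $\Lambda_z=\tL_z>V+3L$ on the \emph{bulk} $\{|e|\le n-C_1D\}$, and
$$
T(z)-n^2=\sum_{|e|<n}(\tL_z(e)-n)+O(nL^2)=A(z)+O(nL^2).
$$
\end{lemma}

\begin{proof}
There are polynomially many regular points, so we may fix one. Outside a negligible event, $\mathcal G(n,L)$ holds, $|\tilde\omega_x(h)|\le L$, and for all $j\le6n$ the sum of the first $j$ increments on either side of $x$ is at most $L\sqrt j$ in absolute value. Then $M'=O(D)$. If $e$ lies between $0$ and $x$ and $|e-x|=j+\frac12$, then
$$
\tL_z(e)-V(e)\ge2L^2-L-L\sqrt j+j>3L .
$$
So Lemma \ref{compare} applies and gives the first claim. It also shows that $\Lambda_z-V$ and $(\tL_z-V)\mathbf 1_{|e|<n}$ differ only on $O(D)$ edges, where both are $O(D)$. Since $\sum_{|e|<n}(n-V(e))=n^2+O(n)$, the first equality follows. The second follows by expanding $\tL_z$ in its increments.
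\end{proof}

The main estimate is the next lemma, proved in Section \ref{sec4}. Its conditional form is needed for Theorem \ref{thm2}(b). Let $\varphi_v$ be the centered normal density of variance $v$.

\begin{lemma}\label{local}
Let $z=(x,h)$ with $h\in J$ and $h\ge|x|$.

\noindent{\rm(i)} $P(T(z)=k)\le Cn^{-3/2}$.

\noindent{\rm(ii)} If $z$ is regular, then $|Ee^{i\theta T(z)}|\le e^{-cn^3\theta^2}+\ngl$ for $|\theta|\le\pi/2$.

\noindent{\rm(iii)} Let $z$ be regular, $x\equiv k \bmod 2$ and $0\le r\le n/10$. Let $F$ be an event determined by the $\omega_y$ with $|y-x|\le r$. Put $W=\sum_{0<|y-x|\le r}b_y\zeta_y$ and $v=4\sigma^2\sum_{|y-x|>r}b_y^2$, which is of order $n^3$. Then
$$
P(T(z)=k,\,F)=2E\big[\varphi_v(2n(n-h)-W);F\big]+O(n^{-2}L^2).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\psi_k(x)$ be the main term in \eqref{llt}. The total mass of $|x|>n+2D$ is negligible, both for $X(k)$ and for $\psi_k$. For the other $x$ we use \eqref{sum}. Apply Lemma \ref{local}(iii) with $r=0$ to the regular terms, and (i) to the remaining $O(L^2)$ terms. Comparing a sum with an integral, we get
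\begin{align*}
P(X(k)=x)&=\sum_{h\ge|x|}2\varphi_{v_x}(2n(n-h))+O(n^{-3/2}L^3)\\
&=\frac1n\,\Phi\Big(\frac{2n(n-|x|)}{\sqrt{v_x}}\Big)+O(n^{-3/2}L^3).
\end{align*}
If $|x|\ge n-2D$, then $v_x=4\tau^2n^3(1+O(D/n))$ by \eqref{var}. Otherwise both the last main term and $\psi_k(x)$ equal $1/n+\ngl$. This proves \eqref{llt}.

To improve the error, we show that probability is transported at unit speed away from the boundary. Put $q(j,x)=P(X(j)=x,X(j+1)=x+1)$. Let $|x|\le n-3D$, $|j-k|\le2n$ and $j\equiv x \bmod 2$. Let $Q(h,d)$ be the probability that the lines started from heights $h\pm d$ at $x\pm\frac12$ form a profile of area $j$. These lines do not depend on $\omega_x$. After its first visit, the walk arrives at $x$ from the left exactly when its previous departure from $x$ was to the left. So by Lemma \ref{rk}, up to negligible errors,
\begin{align*}
q(j,x)&=\sum_{h\in J}\sum_dP\big(\omega_x(h)=d,\ \omega_x(h+1)=d+1\big)\,Q(h,d),\\
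q(j-1,x-1)&=\sum_{h\in J}\sum_dP\big(\omega_x(h-1)=d+1,\ \omega_x(h)=d\big)\,Q(h,d).
\end{align*}
Since $h-|x|\ge D$, replacing $\omega_x$ by $\tilde\omega_x$ has a negligible cost. The two sums are then equal by \eqref{rev}. Iterating gives $q(k,x)=q(k-x,0)+\ngl$. By symmetry, $P(X(k)=x)=q(k,x)+q(k,-x)$ and $q(j,0)=\frac12P(X(j)=0)$. Therefore, for $|x|\le n-3D$,
\begin{equation}\label{wave}
P(X(k)=x)=\half P(X(k-x)=0)+\half P(X(k+x)=0)+\ngl .
\end{equation}

For real $t$, put
$$
a(t)=\sum_{h\in J}\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\theta t}\,Ee^{i\theta T(0,h)}\,d\theta .
$$
By \eqref{sum} and Fourier inversion, $a(j)=P(X(j)=0)+\ngl$ for even $j$ with $|j-k|\le n$. By Lemma \ref{local}(ii), $|a''|\le C|J|n^{-9/2}\le Cn^{-4}L$. So \eqref{wave} gives
$$
P(X(k)=x)=a(k)+O(n^{-2}L)\qquad\text{for }|x|\le n-3D .
$$
Now sum $P(X(k)=x)-\psi_k(x)$ over all $x\equiv k \bmod 2$. The total is $O(1/n)$. By \eqref{llt}, the sites with $|x|>n-3D$ contribute $O(n^{-1}L^4)$. Hence $a(k)=1/n+O(n^{-2}L^4)$. This proves the improved error bound, and also
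$$
\sum_{x\equiv k}|P(X(k)=x)-\psi_k(x)|=O(n^{-1}L^4).
$$

It remains to compute the two distances with $\psi_k$ in place of the law of $X(k)$. Put $\delta(s)=\psi_k(s)-n^{-1}\mathbf 1_{s<n}$ for $s\ge0$. It is negative before $n$ and positive after $n$. Its integrals over these two ranges are $\mp\tau/\sqrt{2\pi n}$, up to negligible errors. Since only one parity class contributes, up to $O(1/n)$ the two distances are
$$
\frac12\int_0^\infty|\delta(s)|\,ds\qquad\text{and}\qquad\frac12\sup_{t\ge0}\Big|\int_t^\infty\delta(s)\,ds\Big| .
$$
These equal $\tau/\sqrt{2\pi n}$ and half of it, and $\tau/\sqrt{2\pi}=2\sigma/\sqrt{3\pi}$.
\end{proof}

\section{Proof of Lemma \ref{local}}\label{sec4}

The idea is to permute increments inside a block. This changes the area of the profile but leaves both of its ends unchanged.

By symmetry, assume $x\ge0$. Let $N=\lfloor n/10\rfloor$, and fix consecutive edges $e_0>e_1>\dots>e_{2N}$ in $[-n/2,-n/4]$. Call the $2N$ sites between them the \emph{block}. Let $\mathcal F$ be generated by the pairs $(\omega_y,\tilde\omega_y)$ outside the block. The height $u_0=\Lambda_z(e_0)$ is $\mathcal F$-measurable. Let $u_i$ be the height at $e_i$ of the free left line started from $u_0$ at $e_0$. The increments $\eta_i=u_i-u_{i-1}$, $1\le i\le2N$, are independent with law $\rho$, and independent of $\mathcal F$. Put
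$$
\Sigma=\sum_{i=1}^{2N}(2N+1-i)\eta_i .
$$
Let $\mathcal H$ be generated by $\mathcal F$ and the unordered pairs $\{\eta_i,\eta_{2N+1-i}\}$, $i\le N$. Note that $u_{2N}$ is $\mathcal H$-measurable.

Given $\mathcal H$, the orders within the pairs are independent and uniform. Exchanging the pair whose indices differ by $2j-1$ changes $\Sigma$ by $2j-1$ times the difference of its two values. This difference is $\pm2$ with positive probability. Using $|\cos t|\le1-\frac12\sin^2t$, we obtain
$$
E\big|E[e^{i\theta\Sigma}\,|\,\mathcal H]\big|\le e^{-cs(\theta)},\qquad
s(\theta)=\sum_{j=1}^N\sin^2((2j-1)\theta)=\frac N2-\frac{\sin4N\theta}{4\sin2\theta}.
$$
For $0\le\theta\le\pi/(4N)$, we have $s(\theta)\ge cN^3\theta^2$. For $\pi/(4N)\le\theta\le\pi/2-\pi/(4N)$, we have $\sin2\theta\ge1/N$, so $s(\theta)\ge N/4$. On the rest of $[0,\pi/2]$, we have $\sin4N\theta\le0$, so $s(\theta)\ge N/2$. Hence, for $|\theta|\le\pi/2$,
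\begin{equation}\label{swap}
E\big|E[e^{i\theta\Sigma}\,|\,\mathcal H]\big|\le\chi(\theta)+\ngl,\qquad\chi(\theta)=e^{-cn^3\theta^2}.
\end{equation}

Let $G=\{u_0\ge3n/4\}\in\mathcal F$. On $G$, outside a negligible event, \eqref{same} holds and all $u_i\ge5n/8$. Then $\Lambda_z(e_i)=u_i$ for all $i$. The part of $\Lambda_z$ to the left of the block is a function of $u_{2N}$ and of the environment there. So on $G$, outside a negligible event, $T(z)=R+\Sigma$ for an $\mathcal H$-measurable variable $R$. By \eqref{swap},
$$
|E[e^{i\theta T(z)};G]|\le\chi(\theta)+\ngl .
$$
If $z$ is regular, then $G^c$ is negligible by Lemma \ref{linear}, and (ii) follows. Since $T(z)\equiv x \bmod 2$, for every event $F$ and $k\equiv x \bmod 2$ we have
\begin{equation}\label{fourier}
P(T(z)=k,F)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\theta k}E[e^{i\theta T(z)};F]\,d\theta .
\end{equation}
Thus $P(T(z)=k,G)\le Cn^{-3/2}$. The event $\{T(z)=k\}\cap G^c$ implies $H_k(e_0)<3n/4$, which is negligible by Lemma \ref{shape}. This proves (i).

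For (iii), note that $F\in\mathcal F$, and that $u_0=\tL_z(e_0)$ outside a negligible event. Along the block, the weights $b_y$ are $2N+1-i$ plus a constant. So, outside a negligible event, $A(z)=R'+\Sigma$ with $R'$ being $\mathcal H$-measurable. By Lemma \ref{linear}, $|R-n^2-R'|\le CnL^2$ outside a negligible event. Conditioning on $\mathcal H$ gives
$$
\big|E[e^{i\theta(T(z)-n^2)}-e^{i\theta A(z)};F]\big|\le CnL^2|\theta|\chi(\theta)+\ngl .
$$
So we may replace $T(z)$ by $n^2+A(z)$ on the right side of \eqref{fourier}, at a cost $O(n^{-2}L^2)$.

The sum $\sum_{|y-x|>r}b_y\zeta_y$ is independent of $(W,F)$. It includes the block, so its characteristic function is at most $\chi(\theta)+\ngl$ in modulus, by \eqref{swap}. For $|\theta|\le Ln^{-3/2}$, this characteristic function equals $e^{-v\theta^2/2}(1+O(n^5\theta^4))$, since $\rho$ is symmetric and $b_y=O(n)$. Replacing it by $e^{-v\theta^2/2}$, and integrating over $\R$, therefore costs $O(n^{-5/2})$. This gives (iii). \qed

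\section{Proof of Theorem \ref{thm3}}

Put $n=\sqrt{k'}$ and $D=(\sqrt{k'}-\sqrt k)/4$. Then $D^2/n\ge(k'-k)^2/(64k'^{\,3/2})$, and we may assume $D\ge10\sqrt n$. Let
$$
a=\lceil\sqrt k+D\rceil+1,\qquad a'=\lfloor\sqrt{k'}-D\rfloor-1,
$$
so that $a'-a\ge D$. Take independent environments $\omega'$ and $\omega''$, with walks $X'$ and $X''$. For $|y|\ge a$, put $\omega_y=\omega'_y$. For $|y|<a$, let $\omega_y$ follow $\omega''_y$ until the first index $h\ge a$ at which $\omega''_y(h)=\omega'_y(h)$, and follow $\omega'_y$ afterwards. Then $\omega$ is an environment, and it agrees with $\omega''$ at all indices $h\le a$. With probability at least $1-Cne^{-cD}$, it agrees with $\omega'$ at all indices $h\ge a'$.

Suppose that this happens, and that the walk $X$ in $\omega$ satisfies the conclusion of Lemma \ref{shape} at times $k$ and $k'$. Altogether this has probability at least $1-Ce^{-cD^2/n}$. Up to time $k$, the walk reads only indices $h\le a$, so $X=X''$ on $[0,k]$.

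On the other hand, $H_{k'}\ge a'+1$ everywhere. So the recursion defining $H_{k'}=\Lambda_{Z_{k'}}$ uses only parts of staircases with indices at least $a'$. The same recursion in $\omega'$ therefore produces the same profile, of area $k'$. By Lemma \ref{rk}, $X'$ has the same position and profile as $X$ at time $k'$. From then on both walks read only indices at least $a'$, so $X=X'$ on $[k',\infty)$. Since $X'$ and $X''$ are independent, the upper bound follows.

For the lower bound, we first show that $H_{k'}$ is almost surely a function of $(X(j))_{j\ge k'}$. Let $\Delta(y)=l^+(k',y)-l^-(k',y)$. Let $S_i(y)$ be the sum of the first $i$ steps made from $y$ at times $j\ge k'$. The sequence $\Delta(y)+S_i(y)$ is a shift of $\omega_y$, so its Ces\`aro limit is the mean of $\mu$, namely $0$. Thus the future determines every $\Delta(y)$. It therefore determines $H_{k'}$, because $H_{k'}-V$ has finite support and
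$$
H_{k'}(y+\half)-H_{k'}(y-\half)=2\Delta(y)+\operatorname{sgn}(y-X(k')).
$$

Let $T=T(0,\lfloor\sqrt k\rfloor)$. The event $\{T\le k\}$ belongs to the past. The event $\{T>k'\}$ is determined by $H_{k'}$ and $X(k')$, so it belongs to the future. They are disjoint, hence $\beta(k,k')\ge P(T\le k)P(T>k')$. By Lemma \ref{linear}, \eqref{var} and the central limit theorem, $(T-k)/k^{3/4}$ converges to a centered normal law of variance $\tau^2$. This gives the lower bound.

Finally, $(k'-k)/k^{3/4}\to\infty$ implies $(k'-k)/k'^{\,3/4}\to\infty$, so the two bounds give the last assertion. \qed

\section{The functional limit theorem}

Consider two free right lines. Given the environment to the left of the current edge, the covariance $\gamma(d)$ of their next increments depends only on their gap $d\in2\Z_+$. We have $\gamma(0)=4\sigma^2$. Since the two-step chain of $\xi$ is mixing, $\gamma(d)\to0$ as $d\to\infty$. The gap $(G_j)$ is a Markov chain and a nonnegative martingale, absorbed at $0$.

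\begin{lemma}\label{gap}
If $G_0=d>0$, then $P(G_j>0)\le C(d^2/j)^{1/3}$. Moreover, with probability at least $\frac12$, the gap is absorbed within $Cd^2$ steps and $\sum_jG_j\ge cd^3$.
\end{lemma}

We defer the proof to Appendix \ref{apB}. Say that $z=(x,h)$ is \emph{$(r,s)$-blocked on the right} if there are edges $x<e_0<e_1<x+r$ and a free right line $\Lambda'$, started at $e_0$ above $\tL_z(e_0)$, such that
$$
\Lambda'(e_1)=\tL_z(e_1),\qquad\sum_{e_0\le e\le e_1}(\Lambda'(e)-\tL_z(e))>s .
$$
Blocking on the left is defined symmetrically.

\begin{lemma}\label{block}
For $r,s\ge1$, the point $z$ is $(r,s)$-blocked on the right with probability at least $1-C\exp(-crs^{-2/3})$. Suppose that it is, and that \eqref{same} holds, with $\Lambda_z=\tL_z>V+3L$ on $(x,x+r)\subset[-n,n]$. Then after time $T(z)$ the walk needs more than $s$ steps to reach $[x+r,\infty)$.
\end{lemma}

\begin{proof}
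Choose an even $d$ of order $s^{1/3}$ with $cd^3>s$, where $c$ is as in Lemma \ref{gap}. Cut $(x,x+r)$ into consecutive intervals of $Cd^2$ steps. In each, start a free line at distance $d$ above $\tL_z$. Given the previous trials, each trial blocks $z$ with probability at least $\frac12$. This proves the first claim.

For the second, $\Lambda'$ is a true right line on $[e_0,e_1]$ by \eqref{same}. Suppose that $j>T(z)$ and $X(j)\ge x+r$. The edge $e_1$ has been crossed since time $T(z)$, so $H_j(e_1)>\Lambda_z(e_1)=\Lambda'(e_1)$. By \eqref{above}, $H_j>\Lambda'$ on all of $[e_0,e_1]$. Comparing areas gives $j-T(z)>s$.
\end{proof}

We use the notation of Section \ref{sec3}, and treat two cases together. In both, $n$ and $m$ tend to infinity, and $z_0=(x_0,h_0)$ is a base point.
\begin{itemize}
\item[(A)] $m=n=\sqrt k$, $z_0=(0,\lfloor n\rfloor)$, $k_0=k$ and $S=(-1,1)\times\R$.
\item[(B)] $m=o(n)$, $z_0=(x_0,n)$ with $n$ an integer and $\limsup|x_0|/n<1$, $k_0=T(z_0)$ and $S=\R^2$.
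\end{itemize}
Put $\cX_m(t)=(X(k_0+2\sigma m^{3/2}t)-x_0)/m$.

\begin{proposition}\label{flt}
The inverses $\cX$ and $\cY$ exist almost surely. In case {\rm(A)}, $\cX_m\Rightarrow\cX$, and in case {\rm(B)}, $\cX_m\Rightarrow\cY$.
\end{proposition}

\begin{proof}
In case (B), write $\cT$ for $\cT_\infty$. For $z=(x,h)\in S$, put $[z]=z_0+(\lfloor mx\rfloor,\lfloor2\sigma\sqrt m\,h\rfloor)$, which is regular for large $n$. Define, with linear interpolation between edges,
$$
B^m_z(y)=\frac{\tL_{[z]}(x_0+my)-h_0}{2\sigma\sqrt m},\qquad
\cT_m(z)=\frac{T([z])-k_0}{2\sigma m^{3/2}} .
$$
We discard the negligible events on which $\mathcal G(n,L)$ or Lemma \ref{linear} fails.

\smallskip
\emph{Step 1: the profiles.} We claim that the $B^m_z$ converge to the $B_z$, jointly for any countable set of $z\in S$, on $[-1,1]$ in case (A) and on $\R$ in case (B). By Donsker's theorem, each $B_z^m$ converges to a two-sided Brownian motion through $z$. Let $(B'_z)$ be a joint subsequential limit.

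The right parts of the $\tL_{[z]}$ are martingales in a common filtration. The predictable bracket of two of them is the sum of $\gamma(\cdot)$ over their successive gaps. The rescaled brackets are uniformly Lipschitz, and the rescaled martingales have locally bounded fourth moments. So the right parts of the $B'_z$ are martingales in their joint filtration, and their brackets are the limits of the discrete ones. As $\gamma(d)\to0$, the bracket of $B'_z$ and $B'_{z'}$ is constant on intervals where they differ. Their difference is a martingale of constant sign, so it stays at $0$ after reaching $0$. By L\'evy's characterization, the right parts are coalescing Brownian motions.

By Lemmas \ref{rk} and \ref{linear}, any two of the $B'_z$ are ordered on $[-1,1]$ in case (A), and on $\R$ in case (B). Enlarge the countable set to include all rational points of $S$. For rational $y<x$ and $h'$, almost surely $B'_{(y,h')}(x)\neq h$. So the ordering forces \eqref{dual}. The left parts are therefore the same functions of the right parts as in the Brownian web, which proves the claim.

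\smallskip
\emph{Step 2: the clocks.} We claim that $\cT_m\to\cT$ in finite-dimensional distributions. In case (A), Lemma \ref{linear} gives $\cT_m(z)=\int_{-1}^1B^m_z+o(1)$ in probability, and Step 1 applies.

In case (B), the gaps between $\tL_{[z]}$ and $\tL_{z_0}$, just outside the interval between their starting sites, are of order $\sqrt m$ in probability. By Lemma \ref{gap}, the two profiles merge on both sides within distance $Rm$ of $x_0$, with a probability tending to $1$ as $R\to\infty$, uniformly in large $m$. The true profiles then agree outside this window, and $\cT_m(z)=\int_{-R}^R(B^m_z-B^m_{(0,0)})+o(1)$. The claim follows from Step 1 by letting $R\to\infty$.

\smallskip
\emph{Step 3: confinement.} Fix $K$. Let $\mathcal C_R$ be the event that $Z_j$ lies in the box
$$
Q_R=z_0+[-Rm,Rm]\times[-2\sigma R\sqrt m,2\sigma R\sqrt m]
$$
whenever $|j-k_0|\le2\sigma(K+1)m^{3/2}$. We claim that $\liminf_mP(\mathcal C_R)\to1$ as $R\to\infty$. In case (A), apply Lemma \ref{shape} at the two ends of this time interval, with $D$ a large multiple of $\sqrt n$.

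In case (B), $\pm\cT(0,\pm a)$ is positive for $a>0$ and has the law of $a^3\cT(0,1)$. So for large $a$, with high probability, our time interval lies between $T([(0,-a)])$ and $T([(0,a)])$. Between these times the walk crosses only edges where the two corresponding profiles differ, and $H_j$ lies between the two profiles. Steps 1 and 2 bound this region.

\smallskip
\emph{Step 4: tightness.} Fix $\varepsilon>0$ and a small $\eta>0$, and put $s=\lceil\eta m^{3/2}\rceil$. Suppose that $\mathcal C_R$ holds, and that $|X(j')-X(j)|\ge2\varepsilon m$ for some $j<j'\le j+s$ with $|j-k_0|\le2\sigma Km^{3/2}$. For each $i\in(j-s,j]$, the walk then moves a distance at least $\varepsilon m$ within $2s$ steps after time $i$. The corresponding points $Z_i$ are $s$ distinct points of $Q_R$.

In case (A), discard those whose first coordinate is outside the bulk. There are $O(D\sqrt n)=o(s)$ of them. Each remaining point is regular. The interval of length $\varepsilon m/2$ next to it, in the direction of the motion, lies in the bulk: in case (A) this is because the walk stays in $[-n-O(\sqrt n),n+O(\sqrt n)]$. By Lemma \ref{block}, at least $s/2$ lattice points of $Q_R$ fail to be $(\varepsilon m/2,2s)$-blocked on one side or the other. The box has $O(R^2m^{3/2})$ lattice points. By Markov's inequality, this event has probability at most
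$$
CR^2\eta^{-1}\exp(-c\,\varepsilon\eta^{-2/3})
$$
for large $m$, which tends to $0$ with $\eta$. Together with Step 3, this proves that $(\cX_m)$ is tight.

\smallskip
\emph{Step 5: identification.} Let $\phi\in C_c(\R^2)$ be nonnegative and supported in $[-K,K]\times\R$. Approximate $\int\phi(t,\cX_m(t))\,dt$ by a sum over integer times $j$, and index this sum by the points $Z_j$ instead. Each lattice point corresponds under $[\,\cdot\,]$ to a rectangle of area $1/(2\sigma m^{3/2})$. So on $\mathcal C_R$,
$$
\int_\R\phi(t,\cX_m(t))\,dt=\int_{S\cap[-R,R]^2}\phi(\cT_m(x,h),x)\,dx\,dh+o(1).
$$
Here the integrand is taken to be $0$ where $T([z])$ is undefined. In case (A) we have also dropped the $O(n)$ visited points of $Q_R$ with $|x|\ge n$.

The integral on the right is bounded. By Step 2, Fubini's theorem and dominated convergence, its moments converge to those of the same integral with $\cT$. So it converges in law. Let $R\to\infty$, using Step 3 and monotone convergence. For any subsequential limit of $\cX_m$, the two sides of \eqref{invert} then have the same law, for every such $\phi$. Hence the two random Radon measures that they define have the same law.

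The map which sends a continuous function to the measure on the left of \eqref{invert} is a continuous injection between Polish spaces. It therefore has a Borel range and a Borel inverse. So the measure on the right is almost surely in this range, which means that the clock has a continuous inverse. Every subsequential limit has the law of this inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The convergence in (a) is case (A) above. Translating the web vertically by $a$ preserves its law and translates $\cX$ in time by $2a$. So $\cX$ is stationary. Its marginal is uniform by Theorem \ref{thm1}.

For (c), put $x_0=\lfloor Nx\rfloor$, $\ell=\lfloor N\theta\rfloor$, $n=|x_0|+2\ell$ and $a=\lfloor m^{1/4}\rfloor$. At time $T(x_0,h)$, the two directed local times at $x_0$ are $(h-|x_0|\pm\omega_{x_0}(h))/2$. So, with probability tending to $1$,
$$
T(x_0,n-a)\le T^\pm_{x_0,\ell}\le T(x_0,n+a).
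$$
Since $a=o(\sqrt m)$, Step 2 and the monotonicity of $T(x_0,\cdot)$ give $T^\pm_{x_0,\ell}-T(x_0,n)=o(m^{3/2})$ in probability. As $\cY$ is continuous, (c) follows from case (B).

For (b), put $n=\sqrt k$. Fix $K$, an open set $O\subset C[-K,K]$ and $-1<\alpha<\alpha'<1$. Suppose first that $O$ is bounded. Let $F_z$ be the event that the rescaled increment process around time $T(z)$, restricted to $[-K,K]$, belongs to $O$. Take $r$ to be a large multiple of $m$, depending on $O$. Each time the walk leaves the set of sites $\{|y-x|\le r\}$, it re-enters at the site from which it left. Its trace on this set, and hence $F_z$, is therefore determined by the $\omega_y$ with $|y-x|\le r$.

Let $x\equiv k \bmod 2$, $x/n\in(\alpha,\alpha')$ and $|h-n|\le R\sqrt n$. In Lemma \ref{local}(iii), we have $E|W|\le Cn\sqrt r$ and $\|\varphi_v'\|_\infty\le Cn^{-3}$. Since $r=o(n)$,
$$
P(T(z)=k,F_z)=2\varphi_v(2n(n-h))\,P(F_z)+o(n^{-3/2}).
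$$
Case (B) holds along any sequence of such base points, so $P(F_z)\ge P(\cY\in O)-o(1)$ uniformly. Sum over $h$ and $x$, and then let $R\to\infty$. Writing $\cY_k$ for the second coordinate in (b), restricted to $[-K,K]$, we obtain
$$
\liminf_kP\big(X(k)/n\in(\alpha,\alpha'),\ \cY_k\in O\big)\ge\frac{\alpha'-\alpha}2\,P(\cY\in O).
$$
By exhaustion, this holds for all open $O$. For a continuity set of $\cY$, apply it to the interiors of the set and of its complement. Since $X(k)/n\Rightarrow U$, the probabilities of all product continuity sets converge, which proves (b).
\end{proof}

\appendix

\section{Proof of Lemma \ref{absorb}}\label{apA}

The sequence $Y_j=(\Lambda-V)(e_0+j)$ is a time-homogeneous Markov chain on $2\Z_+$, absorbed at $0$. By \eqref{step}, its increments have uniform exponential tails. As the current state tends to infinity, their law converges to $\rho$ shifted by $-1$. So there are $\lambda>0$, $\kappa<1$ and $a_0$ such that $E_ae^{\lambda Y_1}\le\kappa e^{\lambda a}$ for $a>a_0$. From each state $0<a\le a_0$, the chain jumps to $0$ with probability at least some $p_0>0$: it suffices that the first $a/2$ steps of the staircase be horizontal.

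Put $\Psi(0)=0$ and $\Psi(a)=e^{\lambda a}+K$ for $a>0$. For $a>a_0$,
$$
E_a\Psi(Y_1)\le\kappa e^{\lambda a}+K\le\frac{\kappa+K}{1+K}\,\Psi(a).
$$
For $0<a\le a_0$, we have $E_a\Psi(Y_1)\le C+(1-p_0)K\le(1-p_0/2)\Psi(a)$ if $K$ is large. Thus $e^{cj}\Psi(Y_j)$ is a nonnegative supermartingale for some $c>0$. The two bounds follow from Markov's inequality and the maximal inequality. \qed

\section{Proof of Lemma \ref{gap}}\label{apB}

An increment of $G$ is a difference of two variables of law $\rho$, so its fourth moment is bounded. From a state $d>0$, its variance is $8\sigma^2-2\gamma(d)$. This is positive, because the two lines can merge in one step, and it tends to $8\sigma^2$ as $d\to\infty$. So it is bounded below uniformly in $d>0$.

We may assume $j>d^2$. Put $b=(dj)^{1/3}>d$, and let $\nu$ be the exit time of $G$ from $(0,b)$. Optional stopping gives
$$
c\,E[\nu\wedge j]\le EG_{\nu\wedge j}^2\le2b^2+2E\max_{i\le j}(G_i-G_{i-1})^2\le2b^2+C\sqrt j .
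$$
Also, $G$ reaches $[b,\infty)$ with probability at most $d/b$. Therefore
$$
P(G_j>0)\le\frac db+\frac{E[\nu\wedge j]}j\le C(d^2/j)^{1/3}.
$$
In particular, $G$ is absorbed within $Cd^2$ steps with probability at least $\frac34$, for $C$ large. By Kolmogorov's inequality, for $c$ small, $G_i\ge d/2$ for all $0\le i\le cd^2$ with probability at least $\frac34$. On the intersection of these two events, $\sum_iG_i\ge cd^3/2$. \qed

\end{document}
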